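\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\floatstyle{boxed}
\newfloat{Problem}{H}{pro}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{A Counting Proof of the $\Omega((\log n/\log\log n)^2)$ Cell-Probe\\
Lower Bound for Dynamic Boolean Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Ko's theorem [FOCS 2026] that the Multiphase
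Problem with Inner Product over $\F_2$ needs query time
$\Omega((\log n/\log(t_u w))^2)$ when updates take time $t_u$ and cells have $w$
bits. The original proof analyzes a 2.5-round communication game by
information-theoretic means. Ours consists of the pigeonhole principle and a count
of the solutions of a linear system, and relies on no earlier result.

The new observation is that many linearly independent update vectors lead to the
same simulated memory. One list of query transcripts then gives linear equations
on the preprocessed input for all of these vectors at once. If queries are too
fast, there are more independent equations than the number of bits needed to
describe them, which is impossible.
\end{abstract}

\section{Introduction}

In the cell-probe model \cite{Yao81}, a data structure pays only for reading and
writing memory cells of $w=\Theta(\log n)$ bits. Dynamic lower bounds in this
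model rose from $\Omega(\log n/\log\log n)$ \cite{FS89} to $\Omega(\log n)$
\cite{PD06}, and then to $\Omega((\log n/\log\log n)^2)$ for queries with
$\Omega(\log n)$-bit answers \cite{Lar12}. For one-bit answers, Larsen, Weinstein
and Yu \cite{LWY20} obtained $\widetilde\Omega(\log^{3/2}n)$, and Ko \cite{Ko26a}
recently reached $\Omega((\log n/\log\log n)^2)$. In this paper we show that Ko's
theorem follows from a direct counting argument.

\subsection{Our Contribution}

The hard problem is \Patrascu's Multiphase Problem \cite{Pat10} for Inner Product.

\begin{Problem}
\begin{itemize}[itemsep=0pt]
\item Preprocess $\vec S=(S_1,\dots,S_m)$, where $S_q\in\F_2^n$, at no cost.
\item Receive $X\in\F_2^n$ in $n$ updates. Each reveals the next bit of $X$ and
      may make $t_u$ probes.
\item Receive $q\in[m]$, and return $\ip{S_q,X}\in\F_2$ after at most $t$ probes.
\end{itemize}
\caption{Multiphase Inner Product\label{prob:multiphase}}
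\end{Problem}

We reprove the following result, which is Theorem 1.1 of \cite{Ko26a} (where $t$
is called $t_{tot}$).

\begin{theorem}\label{thm:main}
Suppose that $m=n^{1+\Omega(1)}$. If a data structure solves
Problem~\ref{prob:multiphase} with $t_u=n^{o(1)}$, then
\[
   t=\Omega\left(\left(\frac{\log n}{\log(t_u w)}\right)^2\right).
\]
Consequently, every data structure for it has
$\max\{t_u,t\}=\Omega((\log n/\log\log n)^2)$.
\end{theorem}

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the whole proof.
Appendix~\ref{app:error}, which is not needed for Theorem~\ref{thm:main}, extends
the count to data structures that are correct only with probability
$1/2+n^{-o(1)}$. Our argument uses linearity, and we do not reprove the separate
lifting theorem of \cite{Ko26a} for other functions of small discrepancy.

\subsection{Previous Works}

\paragraph{Chronogram and Cell-Sampling}
Fredman and Saks \cite{FS89} group the updates into epochs whose lengths grow
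geometrically into the past, and find an epoch whose cells a query seldom reads.
Larsen \cite{Lar12} combined this with cell-sampling \cite{Sie04,PTW10}: if only
a small part of that epoch's writes is retained, a noticeable fraction of the
queries still run correctly. Section~\ref{sec:simulation} uses a deterministic
form of this standard construction.

\paragraph{The Multiphase Problem}
Building on \cite{KW20,Ko25a,Ko25b}, Ko \cite{Ko26a} turns the construction into
a communication game, in which one player runs a query on the sampled memory and
another verifies the transcript against the true writes. The lower bound for the
game combines two direct-sum bounds on mutual information, a conversion from
KL-divergence to min-entropy, estimates of average min-entropy, Pinsker's
inequality and Lindsey's lemma. Later papers develop this game further to treat
Disjointness \cite{Ko26b}, amortized updates and small constant error
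\cite{Ko26c}, and sparse query sets \cite{Ko26d}. The bound for range parity
\cite{Ko26e} uses a different simulation, based on truncated signed estimators.

We take two ideas from \cite{Ko26a} and its predecessor \cite{KW20}: a transcript
can be checked against a list of changed cells, and this list is cheap when its
cost is spread over $m\gg n$ queries. Compressing a matrix by means of its
products with linearly independent vectors is also a known device, used in lower
bounds for matrix-vector multiplication \cite{CGL15,CKL18}.

\subsection{Technical Contribution: One Memory for Many Updates}

\paragraph{The Core Challenge}
Cell-sampling gives a memory state $M$ that has a short description and answers
some $\delta m$ queries about $X$ correctly. One would like to conclude that $X$
can be compressed. But to tell which queries these are, one needs the list of
cells where $M$ is wrong, and that list can be longer than $X$.

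\paragraph{Our Key Insight}
We compress $\vec S$ instead. The list of wrong cells, about $nt_uw$ bits, is now
affordable, because it identifies $\delta m$ linear equations on $\vec S$. To use
it we must also write down the transcripts of all $m$ queries on $M$. These take
about $mtw$ bits, far more than the $\delta m$ bits saved. However, the
transcripts depend on $X$ only through $M$. Since $M$ has a short description,
some $r\approx\sqrt n$ \emph{linearly independent} vectors $X$ lead to the
\emph{same} $M$. We pay for the transcripts once and save $\delta m$ bits $r$
times.

\paragraph{The Complete Argument}
Section~\ref{sec:simulation} finds the shared memory state.
Section~\ref{sec:counting} counts the equations, which bounds $\delta$ from above
and hence $t$ from below.

\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$, and $\log$ is the binary logarithm. Enlarging $w$
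by a constant factor if necessary, we assume that $w\ge\log n$ and that an
address has $w$ bits. A \emph{memory state} assigns a $w$-bit content to every
address. The probe bounds $t_u,t\ge1$ hold in the worst case, as in \cite{Ko26a}.
A data structure that never errs may be taken to be deterministic, by fixing its
coins. Its update and query algorithms may know $\vec S$ for free.

Fix $\vec S$, and let $M_X$ be the memory state after the $n$ updates that reveal
$X$. The query is the last operation, so we may assume that it only reads. We
regard it as a decision tree that makes exactly $t$ probes on \emph{every} memory
state, adding dummy probes and completing unused branches arbitrarily. Let
$P_q(M)$ be the set of addresses that query $q$ reads on the state $M$, and let
$z_q(M)$ be its output. Correctness means that $z_q(M_X)=\ip{S_q,X}$. Induction
on the probes gives the following.

\begin{fact}\label{fact:same}
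If $M$ and $M'$ agree on $P_q(M)$, then $P_q(M')=P_q(M)$ and $z_q(M')=z_q(M)$.
\end{fact}

\section{Main Proof}\label{sec:main}

\begin{mainagain}[restated]
Suppose that $m=n^{1+\Omega(1)}$. If a data structure solves
Problem~\ref{prob:multiphase} with $t_u=n^{o(1)}$, then
$t=\Omega((\log n/\log(t_uw))^2)$. Consequently, every data structure for it has
$\max\{t_u,t\}=\Omega((\log n/\log\log n)^2)$.
\end{mainagain}

Let $n$ be large, and let $m\ge n^{1+\eps}$ for a constant $0<\eps\le1/2$. We
assume $t\le\log^2n$, since otherwise there is nothing to prove. Set
\[
  r:=\lfloor\sqrt n\rfloor,\qquad
  \beta:=8\,t\,t_uw,\qquad
  \ell:=\left\lfloor\tfrac12\log_\beta n\right\rfloor,\qquad
  k:=\lfloor t/\ell\rfloor,\qquad
  \delta:=\beta^{-(k+1)}.
\]
Here $\log\beta=\Theta(\log(t_uw))=o(\log n)$, so $\ell\ge1$. Also
$\ell\le w\le\beta$.

\paragraph{Epochs}
Given $\vec S$ and $X$, a cell has \emph{age} $a\in[n]$ if it was last written by
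the $a$-th most recent update, and age $\infty$ if no update wrote it. At most
$t_u$ cells have any given finite age. Put $n_i:=r\beta^i$ for $0\le i\le\ell$,
so that $n_\ell\le n$. For $i\in[\ell]$, \emph{epoch $i$} is the set of ages
$[n_i]\setminus[n_{i-1}]$, and the \emph{$i$-blocks} are the $\beta$ intervals of
length $n_{i-1}$ that partition $[n_i]$.

\begin{definition}\label{def:simulates}
Fix $\vec S$. A memory state $M$ \emph{simulates} $X$ if the set $D$ of addresses
at which $M$ and $M_X$ differ has size at most $nt_u$, and
$P_q(M)\cap D=\emptyset$ for at least $\delta m$ queries $q$.
\end{definition}

\subsection{Simulation Lemma}\label{sec:simulation}

\begin{lemma}\label{lem:simulation}
For every $\vec S$, some memory state simulates $r$ linearly independent vectors.
\end{lemma}

\begin{proof}
We construct a simulating state for each $X\in\F_2^n$, and then count the states
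constructed.

\emph{Step 1: a popular label.} A \emph{label} consists of an index $i\in[\ell]$
and a list $B_1,\dots,B_k$ of $i$-blocks, with repetition allowed. It \emph{keeps}
the ages in $[n_{i-1}]\cup B_1\cup\dots\cup B_k$ and \emph{drops} the other ages
in $[n_i]$. There are $\ell\beta^k\le1/\delta$ labels.

For every set of at most $t$ ages, there is a label that drops none of them.
Indeed, one of the $\ell$ disjoint epochs contains at most $k$ of these ages, and
$k$ blocks cover those. Give each query $q$ a label that drops none of the ages
of the cells in $P_q(M_X)$. Some label $\lambda=(i,B_1,\dots,B_k)$ is given to at
least $\delta m$ queries.

\emph{Step 2: the state.} Start from the memory just before the last $n_i$
updates, and copy into it from $M_X$ every cell whose age $\lambda$ keeps. Call
the result $M$. A cell of age greater than $n_i$ already had its final content,
so $M$ and $M_X$ can differ only at cells whose age $\lambda$ drops. There are at
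most $nt_u$ such cells. A query with label $\lambda$ reads none of them on $M_X$,
and hence, by Fact~\ref{fact:same}, none of them on $M$. So $M$ simulates $X$.

\emph{Step 3: a popular state.} Given $\vec S$ and $i$, the state $M$ is
determined by the first $n-n_i$ bits of $X$ and the addresses and contents of the
copied cells. At most $(k+1)n_{i-1}t_u\le2t\,t_un_{i-1}$ cells are copied. Padded
to this length with redundant entries, their list takes
$2w\cdot2t\,t_un_{i-1}=n_i/2$ bits. Since $\beta\ge8$ gives $n_i/2\ge2r+i$, the
number of states constructed, over all $X$, is at most
\begin{equation}\label{eq:states}
   \sum_{i=1}^{\ell}2^{\,n-n_i/2}\le2^{\,n-2r}.
\end{equation}
One of them therefore simulates more than $2^r$ vectors, and so many vectors over
$\F_2$ must include $r$ linearly independent ones.
\end{proof}

\subsection{Counting Lower Bound}\label{sec:counting}

\begin{lemma}\label{lem:counting}
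$\delta rm\le 2mtw+2rnt_uw$.
\end{lemma}

\begin{proof}
For each $\vec S$, use Lemma~\ref{lem:simulation} to choose a state $M$ that
simulates linearly independent vectors $X_1,\dots,X_r$. The \emph{record} of
$\vec S$ lists
\begin{itemize}[itemsep=0pt]
\item for each $q\in[m]$, the set $P_q:=P_q(M)$ and the bit $z_q:=z_q(M)$;
\item for each $j\in[r]$, the vector $X_j$ and the set $D_j$ of addresses at
      which $M$ and $M_{X_j}$ differ.
\end{itemize}
A set of at most $s$ addresses can be written in $sw+1$ bits, as a list with
repetitions and a flag for the empty set. So there are at most $2^L$ records,
where
\[
   L:=m(tw+2)+r(n+nt_uw+1)\le2mtw+2rnt_uw .
\]

Fix a record that occurs. It determines the sets
$J_q:=\{j\in[r]:P_q\cap D_j=\emptyset\}$, and $\sum_q|J_q|\ge\delta rm$ by
Definition~\ref{def:simulates}. By correctness and Fact~\ref{fact:same}, every
$\vec S$ with this record satisfies
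\[
   \ip{S_q,X_j}=z_q(M_{X_j})=z_q\qquad\text{for all }q\in[m]\text{ and }j\in J_q.
\]
As the $X_j$ are linearly independent, these equations leave $2^{n-|J_q|}$
possibilities for $S_q$. Thus at most $2^{mn-\delta rm}$ inputs $\vec S$ have
this record. All $2^{mn}$ inputs have a record, so $L\ge\delta rm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the inequality of Lemma~\ref{lem:counting} by $rm$. Since
$1/r\le2n^{-\eps}$ and $n/m\le n^{-\eps}$,
\[
   \beta^{-(k+1)}=\delta\le\frac{2tw}{r}+\frac{2nt_uw}{m}
   \le\frac\beta4\left(\frac1r+\frac nm\right)\le\beta\,n^{-\eps}.
\]
Hence $k\ge\eps\log_\beta n-2$. As $\log_\beta n\to\infty$ and
$\log\beta=\Theta(\log(t_uw))$,
\[
   t\ge\ell k
   \ge\left\lfloor\tfrac12\log_\beta n\right\rfloor\left(\eps\log_\beta n-2\right)
   =\Omega\left(\left(\frac{\log n}{\log(t_uw)}\right)^2\right).
\]
For the last assertion of the theorem, either $t_u\ge\log^2n$ and we are done, or
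the bound just proved applies with $\log(t_uw)=O(\log\log n)$.
\end{proof}

\begin{thebibliography}{PTW10}

\bibitem[CGL15]{CGL15}
R.~Clifford, A.~Gr{\o}nlund and K.~G.~Larsen.
New unconditional hardness results for dynamic and online problems.
FOCS 2015. arXiv:1504.01836.

\bibitem[CKL18]{CKL18}
D.~Chakraborty, L.~Kamma and K.~G.~Larsen.
Tight cell probe bounds for succinct Boolean matrix-vector multiplication.
STOC 2018. arXiv:1711.04467.

\bibitem[FS89]{FS89}
M.~Fredman and M.~Saks.
The cell probe complexity of dynamic data structures. STOC 1989.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem[Ko25a]{Ko25a}
Y.~K.~Ko. Lower bounds for linear operators. arXiv:2509.02730, 2025.

\bibitem[Ko25b]{Ko25b}
Y.~K.~Ko.
Unifying the landscape of super-logarithmic dynamic cell-probe lower bounds.
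arXiv:2510.17717, 2025.

\bibitem[Ko26a]{Ko26a}
Y.~K.~Ko.
An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data
structures. FOCS 2026. arXiv:2603.25914.

\bibitem[Ko26b]{Ko26b}
Y.~K.~Ko. Unconditional Boolean dynamic lower bounds from Disjointness.
arXiv:2610.10904, 2026.

\bibitem[Ko26c]{Ko26c}
Y.~K.~Ko. Amortized cell-probe lower bounds for dynamic Boolean problems.
arXiv:2611.11508, 2026.

\bibitem[Ko26d]{Ko26d}
Y.~K.~Ko. A tight superlogarithmic cell-probe bound for a dynamic Boolean problem.
arXiv:2612.38361, 2026.

\bibitem[Ko26e]{Ko26e}
Y.~K.~Ko. A tight cell-probe lower bound for dynamic 2D range parity.
arXiv:2612.39761, 2026.

\bibitem[KW20]{KW20}
Y.~K.~Ko and O.~Weinstein.
An adaptive step toward the Multiphase Conjecture. FOCS 2020. arXiv:1910.13543.

\bibitem[Lar12]{Lar12}
K.~G.~Larsen. The cell probe complexity of dynamic range counting. STOC 2012.

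\bibitem[LWY20]{LWY20}
K.~G.~Larsen, O.~Weinstein and H.~Yu.
Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds.
\emph{SIAM J. Comput.} 49(5), 2020.

\bibitem[P\u{a}t10]{Pat10}
M.~\Patrascu. Towards polynomial lower bounds for dynamic problems. STOC 2010.

\bibitem[PD06]{PD06}
M.~\Patrascu\ and E.~D.~Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J. Comput.} 35(4), 2006.

\bibitem[PTW10]{PTW10}
R.~Panigrahy, K.~Talwar and U.~Wieder.
Lower bounds on near neighbor search via metric expansion. FOCS 2010.

\bibitem[Sie04]{Sie04}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM J. Comput.} 33(3), 2004.

\bibitem[Yao81]{Yao81}
A.~C.-C.~Yao. Should tables be sorted? \emph{J. ACM} 28(3), 1981.

\end{thebibliography}

\appendix

\section{Data Structures That May Err}\label{app:error}

When errors are allowed, the queries that survive cell-sampling could be mostly
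wrong ones. For Disjointness with small constant error, \cite{Ko26c} prevents
this by equalizing acceptance probabilities. Here it is enough to choose the
label by its advantage rather than its popularity. We use Hoeffding's inequality
\cite{Hoe63}: a sum of at most $N$ independent uniform signs is at least $a>0$
with probability at most $e^{-a^2/(2N)}$.

\begin{theorem}
Let $\gamma=n^{-o(1)}$. Theorem~\ref{thm:main} also holds for randomized data
structures with worst-case probe bounds $t_u$ and $t$ that answer correctly with
probability at least $1/2+\gamma$, over their coins and independent uniform
$\vec S$, $X$ and $q$.
\end{theorem}

\begin{proof}
Keep the assumptions and parameters of Section~\ref{sec:main}, and fix the coins
without lowering the success probability. Given $\vec S$ and $X$, the
\emph{score} of a set of queries is the number answered correctly minus the
number answered incorrectly. Call $X$ \emph{good for $\vec S$} if the score of
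$[m]$ is at least $\gamma m$. This score is at most $m$ and has mean at least
$2\gamma m$, so at least a $\gamma$ fraction of the pairs $(\vec S,X)$ are good.
Hence at least a $\gamma/2$ fraction of the inputs $\vec S$ have at least
$(\gamma/2)2^n$ good vectors. We define a record for each such $\vec S$.

\paragraph{The Shared State}
Fix a rule, independent of $\vec S$, $X$ and $q$, that maps every set of at most
$t$ ages to a label dropping none of them. For each good $X$, label the queries
by this rule in Step~1 of Lemma~\ref{lem:simulation}, and let $\lambda$ be a
label whose queries have score at least $\gamma\delta m$. Construct $M$ as in
Step~2. The bound \eqref{eq:states} still holds, and $(\gamma/2)2^{2r}\ge2^r$ for
large $n$. So one state $M$ arises from $r$ linearly independent good vectors
$X_1,\dots,X_r$. Let $\lambda_j$ be the label chosen for $X_j$, and let $Q_j$ be
the set of queries that received it under $X_j$.

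\paragraph{The Record}
List $P_q(M)$ and $z_q:=z_q(M)$ for every $q$. For every $j$, list $X_j$, the
label $\lambda_j$, and for each $a\in[n]$ the at most $t_u$ addresses of age $a$
under $X_j$. A label takes $\lceil\log(1/\delta)\rceil\le n$ bits, so the record
fits in $L=O(mtw+rnt_uw)$ bits.

The record determines $Q_j$. Indeed, measure ages under $X_j$, and suppose that
the rule returns $\lambda_j$ on the ages of one of the sets $P_q(M)$ and
$P_q(M_{X_j})$. Then $M$ and $M_{X_j}$ agree on that set, so by
Fact~\ref{fact:same} the two sets are equal, and so are the two outputs. Thus
$q\in Q_j$ exactly when the rule returns $\lambda_j$ on the ages of $P_q(M)$, and
in that case the data structure's answer is $z_q$. It follows that every $\vec S$
with a given record satisfies
\begin{equation}\label{eq:score}
   \sum_{j=1}^{r}\sum_{q\in Q_j}(-1)^{z_q+\ip{S_q,X_j}}\ge\gamma\delta rm .
\end{equation}

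\paragraph{The Count}
Fix a record that occurs, and draw $\vec S$ uniformly from all $2^{mn}$ inputs.
As the $X_j$ are linearly independent, the left side of \eqref{eq:score} is a sum
of at most $rm$ independent uniform signs. Hoeffding's inequality and a union
bound over the records give $\gamma/2\le2^Le^{-\gamma^2\delta^2rm/2}$. Therefore
\[
   \gamma^2\delta^2=O\left(\frac{L+\log(2/\gamma)}{rm}\right)=O(\beta n^{-\eps}).
\]
Since $\beta$ and $1/\gamma$ are $n^{o(1)}$, we get
$\beta^{-(k+1)}=\delta\le n^{-\eps/2+o(1)}$. So $k\ge(\eps/2-o(1))\log_\beta n$,
and $t\ge\ell k$ completes the proof as before.
\end{proof}

\end{document}
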